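\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Torsors on Mumford curves and dominated representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Omega/\Gamma$ be a Mumford curve and $G$ an almost simple, simply connected group, in any characteristic. We show that the representations $\Gamma\to G$ which are strictly dominated by the uniformizing representation form a groupoid equivalent to an explicit open family of semistable $G$-torsors. The family consists of the torsors glued from semistable pieces with parahoric weights off the affine wall of the Weyl alcove. This is an analogue for principal bundles of Faltings' uniformization of vector bundles, and the bound is optimal for every $G$ and every $X$. The main tool is an energy inequality on the dual graph.
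\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an almost simple, simply connected Chevalley group. Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. Let $X$ be a smooth projective curve of genus $g\geq 2$ over $K$ which degenerates to a nodal curve with rational components. By Mumford \cite{Mu}, $X=\Omega/\Gamma$ for a Schottky group $\Gamma\subset \mathrm{PGL}_2(K)$. Every homomorphism $\rho:\Gamma\to G(K)$ gives a $G$-torsor $E_\rho=(\Omega\times G)/\Gamma$ on $X$.

For line bundles, the degeneration of the Jacobian is completely described by this construction. For vector bundles, Faltings \cite{Fa} found a growth condition on $\rho$ under which it becomes an equivalence with semistable bundles of degree zero. For $G$-torsors, Balaji \cite{Ba} and Solis \cite{So} describe the limits on a nodal curve by parahoric torsors with weights in the Weyl alcove. One would like to recover the torsors on the smooth curve from constant data of the same kind.

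This cannot be done by a Tannakian argument, because Faltings' condition is not preserved by tensor products. In effect it bounds $\|\rho(\gamma)\|\,\|\rho(\gamma)^{-1}\|$ in a linear representation. Applied to the adjoint representation it reaches only half way across the alcove, and it does not by itself make the Lie bracket constant. We work directly with $G$ and reach the whole alcove, up to its affine wall.

Let $\cT$ be the metric tree of $\Gamma$, so that $\cT/\Gamma$ is the dual graph of the degenerate curve. Write $\|h\|$ for the norm of $\Ad h$. We call $\rho$ \emph{dominated} if there are elements $c_v\in G(K)$, indexed by the vertices of $\cT$, such that
\begin{equation}\label{dom}
c_{\gamma v}=\rho(\gamma)c_v,\qquad \|c_v^{-1}c_w\|<e^{\mathrm{dist}(v,w)}\quad\text{for adjacent }v,w.
\end{equation}
The uniformizing representation of $\Gamma$ satisfies the same relations with equality. Bounded representations are dominated, but a dominated representation may have exponential growth.

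\begin{mainthm}[see \ref{ss}, \ref{iso}, \ref{def}, \ref{image}, \ref{ex1}, \ref{ex2}]
Let $\rho$ and $\rho'$ be dominated.
\begin{enumerate}
\item $E_\rho$ is semistable. It is stable if and only if $\rho(\Gamma)$ lies in no proper parabolic subgroup.
\item Every isomorphism $E_\rho\to E_{\rho'}$ is given by an element of $G(K)$ conjugating $\rho$ to $\rho'$. The maps $H^i(\Gamma,\Ad\rho)\to H^i(X,\ad E_\rho)$ are bijective.
\item A $G$-torsor comes from a dominated representation if and only if it is glued from a laced datum whose pieces have semistable reduction and whose weights lie in the alcove, off the affine wall. This is an open condition in families.
\item For every $G$ and $X$, both (1) and (2) fail if equality is allowed in \eqref{dom}.
\end{enumerate}
\end{mainthm}

A general $G$-torsor on $\bP^1$ is semistable. So (3) covers the general laced datum for every choice of weights off the affine wall.

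In one respect the theorem falls short of Faltings' theorem for $\mathrm{GL}_n$: it does not reach every semistable torsor. Example \ref{ex2} shows that dominated representations cannot do so, already for $\SL_2$. We do not decide whether the remaining torsors come from representations which are not dominated.

The paper is arranged as follows. Part I goes from representations to torsors. After the preliminaries in \S2, we prove two local lemmas in \S3, semistability in \S4 and uniqueness in \S5. Part II goes in the other direction. The representation is constructed in \S6, and \S7 gives examples on the affine wall. Three facts about $G$ are proved in an appendix.

\subsubsection{The idea in brief}
An isomorphism $E_\rho\to E_{\rho'}$ is an equivariant analytic map $f:\Omega\to G$. Its matrix entries may grow too fast for Liouville's theorem to apply. We therefore measure $f$ in frames which move along $\cT$. This gives a $\Gamma$-invariant function $\sigma$ with values in the Weyl chamber.

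The derivative of $\sigma$ has two parts. One part, $\lambda$, comes from the variation of $f$ and lies in the coroot lattice. The other comes from the motion of the frames. The Weyl translates of the alcove form the Voronoi cell of the coroot lattice, so for dominated representations the second part cannot cancel the first. Integration by parts over $\cT/\Gamma$ then gives $\lambda=0$. A maximum principle finishes the proof.

\subsubsection{Related work}
The closest results are those of Faltings \cite{Fa} and of van der Put and Reversat \cite{PR} on vector bundles. Constructing the representation by successive approximation is an idea from that work. Herz \cite{He} compares these representations with those of Deninger and Werner. Over $\mathbb C$, principal Schottky bundles are studied in \cite{CFF}.

We take the description of degenerate torsors by weights in the alcove, and the word \emph{laced}, from \cite{Ba}; see also \cite{BS,So}. The word \emph{dominated} is borrowed from hyperbolic geometry \cite{GK}. The argument of \S5 is modelled on the classical uniqueness proof for harmonic maps to non-positively curved spaces. Lemma \ref{lidskii} is a known triangle inequality for buildings (compare \cite{KLM}), for which we include a proof.

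\subsubsection{Notation and conventions}
\begin{enumerate}
\item[(a)] $O$ is the valuation ring of $K$ and $k$ its residue field. No assumption is made on the characteristics. Analytic spaces are Berkovich spaces, and GAGA is used without comment.
\item[(b)] $T\subset B$ are a split maximal torus and a Borel subgroup. The simple roots are $\alpha_i$, the fundamental weights are $\omega_i$, the highest root is $\theta$ and the Weyl group is $W$. The cocharacter lattice is the coroot lattice $Q^\vee$. We fix a $W$-invariant scalar product $(\ ,\ )$ on $\fa=Q^\vee\otimes\mathbb R$.
\item[(c)] $\cV=\{u\in\fa:|\alpha(u)|\leq1\text{ for all roots }\alpha\}$. Its dominant part is the alcove, and $\theta=1$ is the affine wall.
\item[(d)] $V_i$ is the Weyl module over $\mathbb Z$ of highest weight $\omega_i$. Its highest weight vector is $v_i$, and $v_i^*$ is the corresponding coordinate. Modules over $\mathbb Z$ carry the maximum norm after extension to a valued field.
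\item[(e)] A reduction of $E$ to the $i$-th maximal parabolic subgroup gives a line subbundle $\cL\subset E(V_i)$. The torsor is semistable (stable) if always $\deg\cL\leq0$ ($<0$) \cite{Ra}.
\end{enumerate}

\begin{center}\sc Part I\end{center}

\section{Preliminaries}

\subsubsection{The group}
Let $L$ be a complete valued extension of $K$. Every $h\in G(L)$ can be written as $\kappa b\kappa'$ with $\kappa,\kappa'\in G(O_L)$, $b\in T(L)$ and $|\alpha_i(b)|\geq1$ for all $i$ \cite[\S4.4]{BT}. Its \emph{Cartan projection} $\sigma(h)\in\fa$ is the dominant vector determined by
\[
\omega_i(\sigma(h))=\log|\omega_i(b)|=\log\|h\|_{V_i}.
\]
We have $\log\|h\|=\log\|h^{-1}\|=\theta(\sigma(h))$.

For $r<1$ let $G_r\subset G(O_L)$ be the kernel of reduction modulo $\{|\cdot|\leq r\}$, and let $G_{<1}$ be the union of these groups. They are normal in $G(O_L)$. In the coordinates of the big cell given by the root groups and by the functions $\omega_i-1$ on $T$, they are polydiscs. It follows that
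\begin{equation}\label{conj}
hG_rh^{-1}\subset G_{r\|h\|}\qquad\text{if } r\|h\|<1 .
\end{equation}
We use the same notation for $G\times G$.

\subsubsection{The curve}
We refer to \cite{GP,PT} for Schottky groups. The tree $\cT\subset\Omega$ is the union of the geodesics joining limit points. Its metric is normalized so that the Gauss points of $|z|=1$ and $|z|=e^{-t}$ are at distance $|t|$. The group $\Gamma$ acts freely on $\cT$, with a finite graph as quotient. Each component of $\Omega\smallsetminus\cT$ is an open disc attached to one point of $\cT$. We call these the \emph{side discs}.

As vertices we take any $\Gamma$-stable set of type $2$ points of $\cT$ which is finite modulo $\Gamma$ and contains the branch points. Condition \eqref{dom} does not depend on this choice. Indeed, a vertex of valence two can be removed because the norm is submultiplicative. One can be inserted by factoring the element $b$ in a Cartan decomposition.

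Let $V$ be a free $\mathbb Z$-module and $y$ a non-zero meromorphic $V$-valued function near a type $2$ point $x\in\cT$. Scale $y$ to have norm $1$ at $x$. Its reduction $\bar y$ lies in $V\otimes k(z)$, and the directions $d$ at $x$ are the closed points of $\bP^1_k$. The slope of $\log\|y\|$ in the direction $d$ is $-\ord_d\bar y$ \cite{BPR}. Hence
\begin{equation}\label{slopes}
\text{the sum of all slopes of $\log\|y\|$ at $x$ is the degree of }[\bar y]:\bP^1_k\to\bP(V).
\end{equation}
If $y$ is analytic on a side disc, the slope into that disc is $\leq0$.

\section{Framings}

The assertions of \S4 and \S5 may be checked after enlarging $K$. \emph{In \S\S3--5 we assume that $|K^*|=\mathbb R_{>0}$.} Then all points of $\cT$ have type $2$. For $u\in\fa$ we write $a(u)$ for any element of $T(K)$ with $\log|\omega_i(a(u))|=\omega_i(u)$ for all $i$.

\begin{defn}
A \emph{framing} of $\rho$ is a $\rho$-equivariant map $x\mapsto c_xG(O)$ from $\cT$ to $G(K)/G(O)$ with the following property. There are a number $\tau<1$ and a subdivision of $\cT/\Gamma$ into finitely many segments such that, on a lift $(x_t)$ of each segment parametrized by length,
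\[
c_{x_t}=c\cdot a(tu)\qquad\text{for some }c\in G(K),\ u\in\tau\cV .
\]
\end{defn}

A dominated representation has a framing. If $c_v^{-1}c_w=\kappa\, a(\ell u)\kappa'$ on an edge of length $\ell$, take $c_{x_t}=c_v\kappa\, a(tu)$. Any framing satisfies
\[
\|c_x^{-1}c_{x'}\|\leq e^{\tau\,\mathrm{dist}(x,x')} .
\]
We shall also use the following freedom. \emph{Given $x\in\cT$, a framing can be made constant near $x$ without changing its value at $x$.} For this, pause near the points of $\Gamma x$ and run through the adjacent segments slightly faster.

In this section $H$ is $G$ or $G\times G$, and we fix a framed representation of $\Gamma$ in $H(K)$. Let $y$ be a meromorphic function with values in an $H$-module $V$. Its \emph{frozen slope} $\partial_dy$ in a direction $d$ at $x$ is the slope of
\[
x'\longmapsto\log\|c_x^{-1}y(x')\|
\]
in that direction. Note that the frame $c_x$ is held fixed. By the reduction of $y$ at $x$ we mean that of $c_x^{-1}y$.

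\begin{lem}[Persistence of slopes]\label{persist}
Let $v_0\in V$ be a primitive vector whose line is stable under a Borel subgroup of $H$. Suppose that the reduction of $y$ at $x$ lies in $k(z)^*\cdot H(k(z))v_0$. Let $d$ be a direction of $\cT$ at $x$, and $x_\epsilon$ the point at distance $\epsilon$ in that direction. Then for small $\epsilon>0$, the frozen slope of $y$ at $x_\epsilon$ is $\partial_dy$ away from $x$ and $-\partial_dy$ towards $x$.
\end{lem}

\begin{proof}
We may assume that $c_x=1$ and $\|y(x)\|=1$, and that $d$ is the disc $|z|<1$. The Iwasawa decomposition over $R=k[z]_{(z)}$ gives
\[
\bar y=z^m\,\bar\psi\,\bar h\,\bar\kappa\, v_0,\qquad \bar\psi\in R^*,\quad \bar\kappa\in H(k),\quad \bar h\in H(R),\quad \bar h(0)=1,
\]
where $m=-\partial_dy$. Lift $\bar\kappa$ to $\kappa\in H(O)$. Lift $\bar\psi$ and the big cell coordinates of $\bar h$ to quotients of polynomials over $O$ whose denominators have unit constant term, keeping $h(0)=1$. Then $|\psi|=1$ on the disc, $h(x_\epsilon)\in H_{e^{-\epsilon}}$, and
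\[
y=z^m\psi\, h\kappa v_0+y',\qquad \|y'(x)\|<1 .
\]
Put $c=c_{x_\epsilon}$, so that $\|c\|\leq e^{\tau\epsilon}$. By \eqref{conj}, $c^{-1}h(x_{\epsilon'})c\in H_{<1}$ for all $\epsilon'$ close to $\epsilon$. So the first summand of $c^{-1}y(x_{\epsilon'})$ has norm $e^{-m\epsilon'}\|c^{-1}\kappa v_0\|$. This tends to $1$ as $\epsilon,\epsilon'\to0$, while the norm of the second summand tends to $\|y'(x)\|<1$. For small $\epsilon$ the first summand therefore gives the norm, and the lemma follows.
\end{proof}

Now let $Y$ be either $G/P$ with $H=G$, or $G$ with $H=G\times G$ acting on both sides. For $y_0\in Y(K)$ we define an open subset $\Pi(y_0)$ of $Y$. In the first case it is the set of points with the same reduction as $y_0$. In the second case
\[
\Pi(y_0)=\{h:\ \|h-y_0\|_{V_i}<\|y_0\|_{V_i}\text{ for all }i\}.
\]
By Lemma \ref{polydisc} it is the $H_{<1}$-orbit of $y_0$, and it has coordinates $\xi$ which identify it with an open unit polydisc.

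\begin{lem}[Maximum principle]\label{max}
Let $\varphi:\Omega\to Y$ be analytic and equivariant. Suppose that for every $x\in\cT$, the map $c_x^{-1}\varphi$ sends $x$ and all side discs at $x$ into a single set $\Pi(y_0)$. Then $\varphi$ is constant.
\end{lem}

\begin{proof}
Let $\cH(x)$ be the completed residue field at $x$, and put
\[
o(x)=\inf\{r<1:\ c_x^{-1}\varphi(x)\in H_r(\cH(x))\cdot Y(K)\}.
\]
This function is $\Gamma$-invariant. It is upper semicontinuous by Lemma \ref{polydisc} and \eqref{conj}. Choose $x$ where it is maximal, and normalize $c_x=1$. We may take $y_0=\varphi(p)$ for a $K$-point $p$ in a side disc at $x$. Put $r=\|\xi(\varphi(x))\|$, so that $o(x)\leq r<1$. If $r=0$, then $\varphi$ is constant near $x$ and hence on $\Omega$.

Suppose that $r>0$. The normalized reduction of $\xi\circ\varphi$ is non-zero. It is regular in all side directions, and it vanishes in the direction of $p$. So it has a pole in some direction $d$ of $\cT$. A Laurent coefficient of negative index in that direction then has norm $r$. For small $\epsilon$ and every constant vector $A$ this gives
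\begin{equation}\label{grow}
\|\xi(\varphi(x_\epsilon))-A\|\geq re^{\epsilon}.
\end{equation}
Take $\epsilon$ so small that also $re^\epsilon<1$, and choose $r'$ with $r<r'<re^{(1-\tau)\epsilon}$. Since $o(x_\epsilon)\leq o(x)<r'$, \eqref{conj} shows that $\varphi(x_\epsilon)\in H_{r'e^{\tau\epsilon}}\cdot y_1$ for some $y_1\in Y(K)$. By Lemma \ref{polydisc}, $y_1\in\Pi(y_0)$ and
\[
\|\xi(\varphi(x_\epsilon))-\xi(y_1)\|\leq r'e^{\tau\epsilon}<re^\epsilon .
\]
This contradicts \eqref{grow}.
\end{proof}

\section{Semistability}

\begin{thm}\label{ss}
If $\rho$ is dominated, then $E_\rho$ is semistable. Every reduction of degree zero to a maximal parabolic subgroup $P$ comes from a fixed point of $\rho(\Gamma)$ in $(G/P)(K)$. In particular, $E_\rho$ is stable if and only if $\rho(\Gamma)$ lies in no proper parabolic subgroup.
\end{thm}

\begin{proof}
A reduction is an equivariant map $\varphi:\Omega\to G/P\subset\bP(V_i)$. Let $\cL$ be its line bundle. Choose a non-zero rational section of $\cL$, and view it as an equivariant meromorphic map $y:\Omega\to V_i$. For $x\in\cT$, let $\delta_x\geq0$ be the degree of the reduction $[\bar y]$ at $x$. Let $n_x$ be the degree of the part of $\operatorname{div}y$ lying in the side discs at $x$.

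On a side disc $D$ with direction $d$, write $y=\psi y'$, where $\psi$ is a rational function and $y'$ is analytic and nowhere zero on $D$. Then
\[
\partial_dy=-\deg(\operatorname{div}y|_D)+\partial_dy',\qquad \partial_dy'\leq0 .
\]
So \eqref{slopes} gives
\begin{equation}\label{local}
\sum_{d\text{ in }\cT}\partial_dy\ \geq\ \delta_x+n_x .
\end{equation}

Lemma \ref{persist} applies to $y$ at every point of $\cT$. By compactness, we can subdivide $\cT/\Gamma$ into finitely many segments on each of which the forward frozen slope is constant. The lemma also shows that the two inward frozen slopes at the ends of a segment are opposite. We include among the subdivision points all points with a zero or pole of $y$ in a side disc. Summing \eqref{local} over the subdivision points, we get
\[
0\geq\sum\delta_x+\deg\cL .
\]
Thus $\deg\cL\leq0$.

Suppose that $\deg\cL=0$. Any given $x$ may be added to the subdivision, so $\delta_x=0$ and $\partial_dy'=0$ for all side discs at $x$. This says that $[\bar y]$ is constant, and that $c_x^{-1}\varphi$ reduces to that constant on every side disc. By Lemma \ref{max}, $\varphi$ is constant. Conversely, a fixed point of $\rho(\Gamma)$ gives a line bundle $\cL$ defined by a character of $\Gamma$, and this has degree zero.
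\end{proof}

\section{Isomorphisms and deformations}

\begin{thm}\label{iso}
Let $\rho$ and $\rho'$ be dominated. Then every analytic map $f:\Omega\to G$ with $f(\gamma z)=\rho'(\gamma)f(z)\rho(\gamma)^{-1}$ is constant.
\end{thm}

\begin{proof}
Choose framings $c$ and $c'$ with a common constant $\tau<1$. Put
\[
\sigma(x)=\sigma\big(c_x'^{-1}f(x)\,c_x\big).
\]
This is a continuous, piecewise affine function on $\cT/\Gamma$. Let $f_i$ be the image of $f$ in the $G\times G$-module $\operatorname{End}V_i$. For a direction $d$ at $x$ put
\[
\lambda_d=\sum_i(\partial_df_i)\,\alpha_i^\vee\in Q^\vee,\qquad
F_d=(\sigma(x),\lambda_d)=\sum_i(\sigma(x),\alpha_i^\vee)\,\partial_df_i .
\]
Thus $\lambda_d$ is the derivative of the Cartan projection of $f$ when both frames are held fixed.

\emph{Step 1: an inequality at each point.} The functions $f_i$ are analytic, and $(\sigma(x),\alpha_i^\vee)\geq0$. By \eqref{slopes},
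\begin{equation}\label{vertex}
\sum_{d\text{ in }\cT}F_d\geq0\qquad\text{at every }x\in\cT .
\end{equation}

\emph{Step 2: an inequality on each segment.} Subdivide $\cT/\Gamma$ into finitely many segments $(x_t)_{0\leq t\leq\ell}$, oriented arbitrarily, with the following properties. The framings are $c\,a(tu)$ and $c'a(tu')$. The logarithms of the absolute values of the non-zero entries of $c_{x_t}'^{-1}f_i(x_t)c_{x_t}$, in a weight basis, are affine in $t$. Their order does not change in the interior. Then $\sigma$ is affine on the segment, and the forward vector $\lambda_d$ has a constant value $\lambda$ in its interior.

Pass from $t$ to $t+\epsilon$. With the frames held fixed, the Cartan projection changes by $\epsilon\lambda$. Moving the frames then multiplies the matrix by $a(-\epsilon u')$ on the left and by $a(\epsilon u)$ on the right. By Lemma \ref{lidskii}, $\dot\sigma-\lambda\in2\tau\cV$. By Lemma \ref{voronoi}, $(\dot\sigma,\lambda)\geq(1-\tau)(\lambda,\lambda)$. Hence
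\begin{equation}\label{edge}
(\sigma(x_\ell),\lambda)-(\sigma(x_0),\lambda)\geq(1-\tau)\,\ell\,(\lambda,\lambda).
\end{equation}

\emph{Step 3: the boundary terms.} Let $x$ be an end of the segment, and suppose that $(\sigma(x),\alpha_i^\vee)>0$. All weights of $V_i$ other than $\omega_i$ are $\leq\omega_i-\alpha_i$. So the Cartan decomposition over $\cH(x)$ shows that the reduction of $f_i$ at $x$ is a multiple of $\bar\kappa\,(v_i\otimes v_i^*)\,\bar\kappa'$ with $\bar\kappa,\bar\kappa'\in G(k(z))$. Therefore Lemma \ref{persist} applies to $f_i$ at $x$. The remaining indices $i$ do not contribute to the scalar product with $\sigma(x)$. If $d_0$ and $d_\ell$ are the inward directions at the two ends, we obtain
\[
(\sigma(x_0),\lambda)=F_{d_0},\qquad(\sigma(x_\ell),\lambda)=-F_{d_\ell}.
\]
Sum \eqref{edge} over all segments and apply \eqref{vertex}. The result is
\[
(1-\tau)\sum_{\text{segments}}\ell\,(\lambda,\lambda)\ \leq\ -\sum_x\sum_{d\text{ in }\cT}F_d\ \leq\ 0 .
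\]
So $\lambda=0$ on every segment, for either orientation.

\emph{Step 4: conclusion.} Fix $x\in\cT$. Apply Steps 1--3 to framings which are constant near $x$ and have the same values at $x$ as before. For these, the vector $\lambda$ on a short segment leaving $x$ in the direction $d$ is $\lambda_d$ itself. Hence $\partial_df_i=0$ for all $i$ and all directions $d$ of $\cT$ at $x$.

The slopes into side discs are $\leq0$. By \eqref{slopes} they vanish too, and the normalized reduction of each $f_i$ at $x$ is a constant matrix. Let $p$ be a $K$-point in a side disc at $x$, and put $y_0=c_x'^{-1}f(p)c_x$. By the maximum modulus principle, $c_x'^{-1}fc_x$ maps $x$ and all side discs at $x$ into $\Pi(y_0)$. Now Lemma \ref{max} shows that $f$ is constant.
\end{proof}

\begin{prop}\label{def}
If $\rho$ is dominated, then $H^i(\Gamma,\Ad\rho)\to H^i(X,\ad E_\rho)$ is bijective for all $i$.
\end{prop}

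\begin{proof}
Let $\fg$ be the Lie algebra of $G$. Let $y:\Omega\to\fg$ be analytic, and suppose that $y\circ\gamma-\Ad\rho(\gamma)\,y$ is constant for every $\gamma\in\Gamma$. We claim that $y$ is constant. The function
\[
o(v)=\inf_{A\in\fg(K)}\|\Ad(c_v^{-1})(y(v)-A)\|
\]
on the vertices is $\Gamma$-invariant. Let it be maximal at $v$. Subtract from $y$ its value at a $K$-point of a side disc at $v$, and put $r=\|\Ad(c_v^{-1})y(v)\|\geq o(v)$. If $r>0$, the reduction has a pole along an edge $vw$ of some length $\ell$. As in \eqref{grow}, this gives
\[
o(w)\geq re^\ell/\|c_v^{-1}c_w\|>r,
\]
which is impossible. So $r=0$, and the claim follows.

The claim shows that the map is bijective on $H^0$ and injective on $H^1$. Both sides vanish in higher degrees and have Euler characteristic $(1-g)\dim G$.
\end{proof}

Theorem \ref{iso} has an equivariant form. It applies to the equivariant bundles by which parahoric torsors are described in \cite{BS}, and it allows wild ramification.

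\begin{cor}
Let $\Gamma'\subset\mathrm{PGL}_2(K)$ contain $\Gamma$ as a normal subgroup of finite index, and let $\rho$ be dominated. Then the $\Gamma'/\Gamma$-equivariant structures on $E_\rho$ correspond bijectively to the extensions of $\rho$ to $\Gamma'$.
\end{cor}

\begin{proof}
An equivariant structure is a factor of automorphy $j(\gamma,z)$ for $\Gamma'$ which extends $\rho$. For $\gamma\in\Gamma'$, the map $j(\gamma,\cdot)$ intertwines $\rho$ and $\rho(\gamma\,\cdot\,\gamma^{-1})$. The latter is dominated, because $\gamma$ is an isometry of $\cT$. So $j(\gamma,\cdot)$ is constant.
\end{proof}

\begin{center}\sc Part II\end{center}

\section{From laced data to representations}

We return to the original field $K$. For each oriented edge $e=vw$ of $\cT$, of length $\ell_e$, choose a coordinate $z_e$ on $\bP^1$ whose zero and pole are limit points on the two sides of $e$. We arrange that $v$ is the Gauss point of $|z_e|=1$, that $e$ points into the disc $D_e=\{|z_e|<1\}$, and that
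\[
z_ez_{\bar e}=q_e\in K^*,\qquad|q_e|=\exp(-\ell_e),
\]
where $\bar e$ is the opposite edge. These choices, and all data below, are taken $\Gamma$-equivariantly. Put
\[
S_e=\{|z_e|=|q_e|^{1/2}\},\qquad U_v=\bP^1\smallsetminus\bigcup_{e\text{ at }v}\{|z_e|<|q_e|^{1/2}\}.
\]
The affinoids $U_v$, glued along the circles $S_e=S_{\bar e}$, form an admissible covering of $\Omega$. Let $\bP_v\cong\bP^1_O$ be the smooth model attached to $v$.

\begin{defn}
A \emph{laced datum} consists of a $G$-torsor $\cE_v$ on each $\bP_v$, a trivialization of $\cE_v$ over $O[[z_e]]$ for each edge $e$ at $v$, and elements $g_e=g_{\bar e}^{-1}\in G(K)$. The $\cE_v$ are its \emph{pieces}, and the vectors $\sigma(g_e)/\ell_e$ are its \emph{weights}. Gluing the restrictions $\cE_v|_{U_v}$ by $g_e$, in the given trivializations, produces a $G$-torsor on $X$.
\end{defn}

This is an analytic counterpart of the laced torsors of \cite{Ba}. A weight lies in the alcove and off the affine wall exactly when $\|g_e\|<\exp(\ell_e)$. The trivializations are arbitrary, so the transition functions of the glued torsor are far from constant. The next result makes them constant.

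\begin{prop}\label{straighten}
Let $E$ be a $G$-torsor on $X$ which is trivialized on the $U_v$, with transition functions
\[
s_v=b_e\,n_e\,b_{\bar e}^{-1}\,s_w\quad\text{on }S_e,\qquad n_{\bar e}=n_e^{-1}.
\]
Suppose that $b_e\in G(K)$ satisfies $\|b_e\|<\exp(\ell_e/2)$, and that $n_e$ takes values in $G_{<1}$. Then $E\cong E_\rho$ for a dominated $\rho$.
\end{prop}

\begin{proof}
Choose $r,\eta\in|K^*|$, both less than $1$, such that all $n_e$ take values in $G_r$ and $\|b_e\|\leq\eta\exp(\ell_e/2)$.

\emph{Factorization.} Let $\zeta=z_e/q_e^{1/2}$. Then
\[
O\langle\zeta,\zeta^{-1}\rangle=\zeta^{-1}O\langle\zeta^{-1}\rangle\oplus O\oplus\zeta O\langle\zeta\rangle .
\]
Over this ring, $G_{r^j}/G_{r^{j+1}}$ is the Lie algebra tensored with the corresponding graded piece of the ring, and it is central in $G_r/G_{r^{j+1}}$. Successive approximation therefore gives $n_e=n_-n_0n_+$ with all three factors in $G_r$. Here $n_0$ is constant, $n_-$ is analytic on $|\zeta|\geq1$ with $n_-(\infty)=1$, and $n_+$ is analytic on $|\zeta|\leq1$ with $n_+(0)=1$. The same argument shows that each factor modulo $G_{r'}$, for $r'\leq r$, depends only on $n_e$ modulo $G_{r'}$.

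\emph{One move.} Fix an oriented edge $e=vw$. The function $p=b_en_-b_e^{-1}$ is analytic on $U_v$. Replace $s_v$ by $p^{-1}s_v$, and do the same at all translates of $v$. The effect at the end $v$ of $e$ is to delete the factor $n_-$ from $n_e$.

Let $e'\neq e$ be another oriented edge at $v$. On $|z_e|\geq1$, the function $n_-$ has values in $G_{r\exp(-\ell_e/2)}$. By \eqref{conj}, $p$ has values in $G_{r\eta}$ there, in particular on $D_{e'}$. On this disc write $p^{-1}=\kappa h$, where $\kappa\in G_{r\eta}$ is the value at $z_{e'}=0$. On $S_{e'}$ the function $h$ has values in $G_{r\eta\exp(-\ell_{e'}/2)}$. Therefore
\[
p^{-1}b_{e'}=(\kappa b_{e'})\,(b_{e'}^{-1}hb_{e'}),\qquad b_{e'}^{-1}hb_{e'}\in G_{r\eta^2}\ \text{ on }S_{e'} .
\]
Replace $b_{e'}$ by $\kappa b_{e'}$, which has the same norm. Then the effect at the end $v$ of $e'$ leaves $n_{e'}$ unchanged modulo $G_{r\eta^2}$. This includes the case where $e'$ is a translate of $\bar e$.

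\emph{Iteration.} Perform the move once for each oriented edge of $\cT/\Gamma$. Modulo $G_{r\eta^2}$, the moves for $e$ and $\bar e$ delete $n_-$ and $n_+$ respectively. So afterwards each $n_e$ is congruent to a constant in $G_r$. Absorb this constant into $b_e$, for one orientation of each edge. We recover the original situation with $r$ replaced by $r\eta^2$, and with the same norms $\|b_e\|$.

Repeat the process. At each stage the $b_e$ are multiplied by elements of $G_r$, and for small $r$ the functions $p$ lie in $G_{r\max\|b_e\|}$ on $U_v$. Since $r\to0$, the $b_e$ and the changes of trivialization converge. In the limit the transition functions are the constants $g_e=b_eb_{\bar e}^{-1}$, and $\|g_e\|\leq\eta^2\exp(\ell_e)$.

As $\cT$ is a tree, there are $c_v\in G(K)$ with $c_v^{-1}c_w=g_e$ for all $e=vw$. As the $g_e$ are $\Gamma$-invariant, $c_{\gamma v}=\rho(\gamma)c_v$ for a homomorphism $\rho$. This $\rho$ is dominated, and $E\cong E_\rho$.
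\end{proof}

\begin{thm}\label{image}
A $G$-torsor $E$ on $X$ comes from a dominated representation if and only if it is glued from a laced datum such that every $\cE_v$ has semistable special fibre and $\|g_e\|<\exp(\ell_e)$ for all $e$. The representation is unique up to conjugation. In an analytic family of $G$-torsors, the $K$-points of the base at which this holds form an open set for the topology of $K$.
\end{thm}

\begin{proof}
If $\rho$ is dominated, take trivial pieces and $g_e=c_v^{-1}c_w$.

Conversely, a semistable $G$-torsor on $\bP^1_k$ is trivial, because it reduces to $T$ and $G$ is semisimple. The trivial torsors form an open substack $BG$ of the stack of torsors on $\bP^1$, and $O$ is strictly henselian. So each $\cE_v$ is trivial. The transition functions of $E$ thus have the form $h_eg_eh_{\bar e}^{-1}$ with $h_e\in G(O[[z_e]])$. After multiplying $g_e$ by elements of $G(O)$ we may assume that $h_e(0)=1$.

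Take a square root of the torus part in a Cartan decomposition of $g_e$. This gives $g_e=b_eb_{\bar e}^{-1}$ with $\|b_e\|=\|b_{\bar e}\|<\exp(\ell_e/2)$. On $S_e$, the function $h_e$ has values in $G_{\exp(-\ell_e/2)}$. By \eqref{conj},
\[
n_e=(b_e^{-1}h_eb_e)(b_{\bar e}^{-1}h_{\bar e}b_{\bar e})^{-1}
\]
has values in $G_{<1}$. So Proposition \ref{straighten} applies. Uniqueness is Theorem \ref{iso}.

Finally, consider a family one of whose members is $E_\rho$, with $\rho$ dominated. Since $G$ is smooth and the $U_v$ are affinoid, the trivializations of $E_\rho$ extend over a neighbourhood in the base. At nearby points the transition functions are uniformly close to the constants $b_eb_{\bar e}^{-1}$. Proposition \ref{straighten} applies again.
\end{proof}

\section{The affine wall and examples}

Let $\iota:\SL_2\to G$ be the homomorphism attached to the highest root. Since $|\alpha(\theta^\vee)|\leq2$ for all roots $\alpha$, we have $\|\iota(h)\|=\|h\|$.

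\begin{ex}[Semistability fails]\label{ex1}
Lift the free group $\Gamma\subset\mathrm{PGL}_2(K)$ to $\SL_2(K)$, and call the lift $\rho_0$. Choose $c_v$, equivariantly, carrying the Gauss point of $\bP^1$ to $v$. Then equality holds in \eqref{dom} on every edge. The tautological line bundle $\mathcal O(-1)$ on $\Omega\subset\bP^1$ descends to a line subbundle of the rank two bundle of $\rho_0$. Its square is $\Omega^1_X$. So $E_{\iota\rho_0}$ has a reduction to $B$ on which the dominant character $\theta$ has degree $2g-2>0$. It is unstable.
\end{ex}

\begin{ex}[Uniqueness fails]\label{ex2}
Choose a simple cycle in $\cT/\Gamma$. The theory of theta functions \cite{GP} gives an analytic unit $\psi$ on $\Omega$ such that $\log|\psi|$ has slope $\pm1$ over the cycle and $0$ on the rest of $\cT$. It satisfies $\psi(\gamma z)=\chi(\gamma)\psi(z)$ for a character $\chi$. Write $\chi=\mu^2$ and put $\rho=\mathrm{diag}(\mu,\mu^{-1})$.

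Take $c_v=\mathrm{diag}(t_v,t_v^{-1})$ with $t_{\gamma v}=\mu(\gamma)t_v$ and $|t_v|^2=|\psi(v)|$. Then \eqref{dom} holds with $\leq$ in place of $<$. But $\left(\begin{smallmatrix}1&\psi\\0&1\end{smallmatrix}\right)$ is a non-constant automorphism of $E_\rho$. Composing with $\iota$ gives such an example for every $G$.

For $G=\SL_2$, the semistable torsor $E_\rho$ comes from no dominated representation. Indeed, its rank two bundle is $N\oplus N$, where $N$ is the line bundle of $\mu$. If $E_\rho\cong E_{\rho'}$ with $\rho'$ dominated, then $\Ad\rho'$ is trivial by Proposition \ref{def}. So $\rho'$ is a character $\varepsilon$ with values $\pm1$. There is then a unit $\psi_1$ on $\Omega$ with factor of automorphy $\mu\varepsilon$. The quotient $\psi/\psi_1^2$ descends to $X$, so it is constant. This is impossible, because $\psi$ has odd slopes.
\end{ex}

\section{Appendix to Part I}

\begin{lem}\label{voronoi}
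If $u\in\cV$ and $\lambda\in Q^\vee$, then $|(u,\lambda)|\leq\frac12(\lambda,\lambda)$.
\end{lem}

\begin{proof}
Choose a point of minimal length in the orbit of $u$ under $W\ltimes Q^\vee$. It lies in $\cV$, since otherwise a reflection in a wall $\alpha=1$ would shorten it. The alcove meets each orbit once, so this point is $W$-conjugate to $u$. Hence $(u\pm\lambda,u\pm\lambda)\geq(u,u)$.
\end{proof}

\begin{lem}\label{lidskii}
Suppose that $|K^*|=\mathbb R_{>0}$. For $h\in G(L)$ and $u\in\fa$, the vectors $\sigma(a(u)h)-\sigma(h)$ and $\sigma(h\,a(u))-\sigma(h)$ lie in the convex hull of $Wu$.
\end{lem}

\begin{proof}
We treat the first vector; the second is symmetric. The function $t\mapsto\sigma(a(tu)h)$ is piecewise affine. So it suffices to show, for arbitrary $h$, that its right derivative at $0$ lies in $Wu$.

Let $h=\kappa b\kappa'$ be a Cartan decomposition. Choose a Borel subgroup $B_1\supset T$ whose roots are $\leq0$ on $u$. The Bruhat decomposition over the residue field gives
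\[
\kappa=\kappa_1n_1\dot w\,n_2,\qquad\kappa_1\in G_{<1},\quad n_1\in B_1(O_L),\quad w\in W,\quad n_2\in B(O_L).
\]
For small $t\geq0$, conjugation by $a(tu)$ keeps $\kappa_1$ and $n_1$ integral. The element $b^{-1}n_2b$ is integral as well. So $\sigma(a(tu)h)$ is the dominant conjugate of $tu+w\sigma(h)$. For small $t$ this is $\sigma(h)+t\,w'u$, with a fixed $w'\in W$.
\end{proof}

\begin{lem}\label{polydisc}
Let $Y$, $H$ and $y_0$ be as in \S3. Over every complete valued extension of $K$, the set $\Pi(y_0)$ is the $H_{<1}$-orbit of $y_0$. There is an isomorphism $\xi$ of $\Pi(y_0)$ with an open unit polydisc such that $\xi(y_0)=0$ and
\[
y\in H_{\|\xi(y)\|}\cdot y_0,\qquad\|\xi(hy)-\xi(y)\|\leq r\quad\text{for }y\in\Pi(y_0),\ h\in H_r .
\]
\end{lem}

\begin{proof}
We may translate $y_0$ by $H(O)$. For $Y=G/P$, take $y_0$ to be the base point and $\xi$ the root coordinates of the open cell.

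For $Y=G$, take $y_0=b\in T(K)$ with $|\alpha_i(b)|\geq1$ for all $i$. Clearly $\Pi(b)$ is stable under $H_{<1}$. Let $y\in\Pi(b)$. Then $|v_i^*(yv_i)|=|\omega_i(b)|\neq0$ for all $i$. So $y$ lies in the big cell, say $y=u^-\,tb\,u$ with $t\in T$ and $u^-$, $u$ in the two opposite maximal unipotent subgroups. Comparing the first column and the first row of $y$ with those of $b$ in each $V_i$, we get
\[
\omega_i(t)\equiv1,\qquad u^-v_i\equiv v_i,\qquad v_i^*u\equiv v_i^*
\]
modulo the maximal ideal. Hence the points $u^-B$ and $B^-u$ of the flag varieties reduce to the base points, and $u^-,t,u\in G_{<1}$. Let $\xi(y)$ be the root and torus coordinates of these three elements.

In both cases this proves everything except the last inequality. For that, note that the action $H_{<1}\times\Pi(y_0)\to\Pi(y_0)$ is an analytic map between open unit polydiscs. Its Taylor coefficients lie in $O$, so it is $1$-Lipschitz.
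\end{proof}

\end{document}
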